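# The Betti numbers modulo $p$ of stacks of semistable $G$-bundles on a curve

Claude

*Autonomous unpublished manuscript*

Let $G$ be a connected complex reductive group and $X$ a compact Riemann surface of genus $g\ge2$. The rational Betti numbers of the stack $\mathcal M^{ss}(G,d)$ of semistable $G$-bundles of degree $d\in\pi_1(G)$ are governed by the recursion of Harder–Narasimhan [HN] and Atiyah–Bott [AB]. Zagier [Za] solved it for $GL_n$. Laumon and Rapoport [LR, Theorem 3.4] found a closed formula for general $G$, which Ho and Liu [HL] adjusted to the case where the derived group is not simply connected. Later refinements, such as those for Hodge numbers [LS] and for the intersection cohomology of the coarse space [BDIKP], use coefficients of characteristic zero.

For $GL_n$ the integral cohomology is torsion-free [AB], so the formula holds over every field. For other groups the results we know concern rank one or low degrees. Newstead [Ne] showed that the framed moduli space of rank two bundles with fixed odd determinant has no odd torsion, and Scaduto and Stoffregen [SS] exhibited $2$-torsion in it. Biswas and Holla [BH] computed Brauer groups of moduli of $G$-bundles.

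We determine all the coefficient fields for which the Laumon–Rapoport formula is true (Theorem 4.3):

*For every $G$, every $d$ and every $g\geq2$, the formula gives the Betti numbers of $\mathcal M^{ss}(G,d)$ modulo $p$ if and only if $p$ is good for $G$ and divides neither $|\pi_0(Z(G))|$ nor $|\pi_1([G,G])|$.*

The excluded primes are exactly those at which $H^*(\mathcal M^{ss}(G,d);\mathbb Z)$ has torsion. For almost simple $G$ they are as follows.

| type | $A_{n-1}$ | $B_n,\ C_n,\ D_n$ | $G_2,\ F_4,\ E_6,\ E_7$ | $E_8$ |
|---|---|---|---|---|
| excluded primes | $p\mid n$ | $2$ | $2,3$ | $2,3,5$ |

There are in general more of them than torsion primes of $G$. For $SL_n$ with $p\mid n$, for $Sp_{2n}$ with $p=2$ and for $G_2$ with $p=3$, the stack of all bundles has no $p$-torsion, but its semistable part does.

At each excluded prime we also find, for $d=0$, the exact order of growth of the error in the formula (Theorem 4.5). For $PGL_2$ we give the formula which holds in characteristic $2$ (Theorem 5.1). We do not obtain such a replacement for general $G$. Note that $H^*(\mathcal M^{ss}(G,0);\mathbb F_p)$ contains $H^*(BG;\mathbb F_p)$ as a direct summand, and to our knowledge even the latter has not been computed in all cases.

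The "if" part of the theorem follows the method of [AB]. The converse is the main point. We construct a nonzero rational class supported at one stable bundle. When the centre is disconnected, this class is killed by a Chern class which acts injectively modulo $p$, by an argument of Duflot [Du]. This forces torsion. The bad primes are then reduced to this case by a localization argument in the style of Borel [Bo] and Quillen [Qu].

Section 1 collects the group theory. Section 2 gives a criterion for torsion in equivariant cohomology, and Section 3 verifies it for the fibres of the commutator map. The theorems on $G$-bundles are proved in Section 4, and Section 5 treats $PGL_2$.

## 1. Pretty good primes.

Let $K$ be a maximal compact subgroup of $G$, let $K'=[K,K]$, and let $\widetilde K$ be the universal cover of $K'$. Fix a maximal torus $T\subset K$, with root system $\Phi$ and simple roots $\Delta$. For a standard parabolic subgroup $P=M_PN_P$ of $G$, let $A_P$ be the connected centre of the Levi subgroup $M_P$. Let $\Delta_P$ be the set of simple roots which are not roots of $M_P$, and $\rho_P$ half the sum of the roots of $N_P$.

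Consider the following conditions on a prime $p$.

- **(P1)** Every coefficient of every positive root in the basis $\Delta$ is smaller than $p$.
- **(P2)** The simple roots are linearly independent in $X^*(T)/p$.
- **(P3)** The simple coroots are linearly independent in $X_*(T)/p$.

The list of highest roots shows that (P1) says that $p$ is *good*. It also shows that, when (P1) fails, the highest root of some component of $\Phi$ has a coefficient equal to $p$. Condition (P2) says that $p\nmid|\pi_0(Z(K))|$, and (P3) says that $p\nmid|\pi_1(K')|$. Following Herpel [He], we call $p$ *pretty good* if all three hold.

A *torsion prime* of $G$ is a prime $p$ for which $H^*(K;\mathbb Z)$, or equivalently $H^*(BK;\mathbb Z)$, has $p$-torsion. A prime satisfying (P1) and (P3) is not a torsion prime ([Bo], [St]).

**Lemma 1.1.** *Each of the three conditions passes from $G$ to $M_P$. If* (P1) *and* (P2) *hold, every root of $N_P$ has nonzero image in $X^*(A_P)/p$.*

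*Proof.* The first assertion is immediate. Let $\gamma$ be a root of $N_P$, and choose $\alpha\in\Delta_P$ whose coefficient $n$ in $\gamma$ is nonzero. By (P1), $0<n<p$. By (P2), the cokernel of $X_*(T)\to\mathbb Z^\Delta$ has finite order $m$ prime to $p$. So there is a cocharacter $\lambda$ with $\langle\alpha,\lambda\rangle=m$ on which the other simple roots vanish. It is a cocharacter of $A_P$, and $\langle\gamma,\lambda\rangle=nm$ is prime to $p$. ∎

We say that an elementary abelian $p$-subgroup $E\subset K$ is *of Levi type* if it lies in the identity component of the centre of $Z_K(E)$. In that case $Z_K(E)$ is the centralizer of this torus, and so is connected.

**Lemma 1.2.**

(i) *If* (P2) *fails, there is an element $s\in Z(K)\setminus Z(K)^0$ of order $p$.*

(ii) *If* (P2) *and* (P3) *hold and* (P1) *fails, there is a noncentral $s\in T$ of order $p$ whose centralizer $H$ is connected, has the same semisimple rank as $K$, and does not satisfy* (P2).

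(iii) *If $p$ is not pretty good, $K$ has a subgroup of order $p$ which is not of Levi type.*

*Proof.* Part (i) holds because $Z(K)\cong Z(K)^0\times\pi_0(Z(K))$.

For (ii), choose a simple root $\alpha$ with coefficient $p$ in the highest root $\theta$ of its component. By (P2) there is $s\in T$ of order $p$ with $\alpha(s)=e^{2\pi i/p}$ and $\beta(s)=1$ for the other simple roots $\beta$.

Denote by a tilde a lift to the finite cover $Z(K)^0\times\widetilde K$ of $K$. The map $h\mapsto[\tilde h,\tilde s]$ is a homomorphism $H\to\pi_1(K')$. Its values are killed by $p$, since $\tilde s^p$ is central, so it is trivial by (P3). Thus $H$ is the image of the centralizer of $\tilde s$. That centralizer is connected because $\widetilde K$ is simply connected [Bo].

The roots of $H$ are those whose $\alpha$-coefficient is divisible by $p$. They include $\theta$, so they generate the lattice with basis $(\Delta\setminus\{\alpha\})\cup\{p\alpha\}$. Hence $H$ has the same semisimple rank as $K$, and $\alpha$ defines a character of $Z(H)$ of order $p$.

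In (iii), if (P3) fails, there is an element of order $p$ with disconnected centralizer [St, Theorem 2.27]. Otherwise we take the element of (i) or (ii). In both cases the connected centre of its centralizer is $Z(K)^0$, which does not contain it. ∎

## 2. A general criterion for torsion.

We write $Y_\Gamma$ for the Borel construction of a $\Gamma$-space $Y$, and $P_t(\,\cdot\,;F)$ for the Poincaré series over a field $F$. The next lemma is a common form of [AB, Proposition 13.4] and of the theorem of [Du]. The proof is that of Broto and Henn [BrH].

**Lemma 2.1** (Atiyah–Bott; Duflot). *Let a topological group $\Gamma$ act on $Y$. Let $C\subset\Gamma$ be a central torus or a finite central subgroup which acts trivially on $Y$. Let $a\in H^*_\Gamma(Y;F)$ be homogeneous, and suppose that for each $y\in Y$ its restriction $a_y\in H^*_C(y;F)=H^*(BC;F)$ is not a zero divisor. Then multiplication by $a$ is injective on $H^*_\Gamma(Y;F)$.*

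*Proof.* We may assume that $Y_\Gamma$ is path-connected. Multiplication $C\times\Gamma\to\Gamma$ induces a map $m:BC\times Y_\Gamma\to Y_\Gamma$ which restricts to the identity on the second factor. So $m^*$ is injective. Filter $H^*(BC)\otimes H^*(Y_\Gamma)$ by the degree in the second factor. The lowest term of $m^*a$ is $a_y\otimes1$. If $x\neq0$, the product of $a_y\otimes1$ with the lowest term of $m^*x$ is nonzero. Hence $m^*(ax)\ne0$. ∎

Now let $K$ act algebraically on a compact real algebraic set $Y$. The groups $H^i_K(Y;\mathbb Z)$ are finitely generated. Let $n_i$ be the number of cyclic summands of the $p$-primary torsion subgroup of $H^i_K(Y;\mathbb Z)$, and put $\tau(t)=\sum n_it^i$. By universal coefficients,

$$P_t(Y_K;\mathbb F_p)-P_t(Y_K;\mathbb Q)=(1+t^{-1})\,\tau(t).\tag{1}$$

Let $\mathcal E(K,Y)$ be the set of elementary abelian $p$-subgroups $E\subset K$, possibly trivial, for which $H^*_{Z_K(E)}(Y^E;\mathbb Z)$ has $p$-torsion.

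**Theorem 2.2.** *If $\mathcal E(K,Y)$ is nonempty, then $H_K^*(Y;\mathbb Z)$ has $p$-torsion. In that case $\tau(t)$ is a rational function, and the order of its pole at $t=1$ is the largest rank of a member of $\mathcal E(K,Y)$.*

*Proof.* We first reduce to a torus. Embed $K$ in $U=U(N)$, let $S\subset U$ be the diagonal torus, and put $W=U\times_KY$. Let $E\subset S$ be an elementary abelian $p$-subgroup. Its centralizer $L$ in $U$ is a product of unitary groups. By Leray–Hirsch, $H^*_S(W^E;\mathbb Z)$ is a finite direct sum of shifted copies of $H^*_L(W^E;\mathbb Z)$.

The $L$-orbits on $(U/K)^E$ correspond to the $K$-conjugacy classes of embeddings $\varphi:E\to K$ which are conjugate in $U$ to the inclusion. There are finitely many such classes, so the orbits are open and closed. Therefore

$$H^*_L(W^E;\mathbb Z)=\bigoplus_{\varphi}H^*_{Z_K(\varphi E)}(Y^{\varphi E};\mathbb Z).$$

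Every elementary abelian subgroup of $U$ is conjugate into $S$. It follows that the same ranks occur in $\mathcal E(K,Y)$ and in $\mathcal E(S,W)$. Taking $E=1$, we also see that passing from $(K,Y)$ to $(S,W)$ multiplies $\tau$ by the Poincaré polynomial of $U/S$. So it suffices to treat $(S,W)$.

Take coefficients in $\mathbb Z_{(p)}$, and let $A=H^*(BS)$, a polynomial ring. Each $H_S^*(W^E)$ is a finitely generated graded $A$-module [Qu]. Let $D_E$ be its submodule of elements killed by a power of $p$, and put $D=D_1$. Then $\tau$ is the Hilbert series of $D/pD$. It is therefore rational, and if $D\ne0$ its pole has order $\dim\operatorname{Supp}D$.

Let $\Sigma_E\subset A$ be the multiplicative set generated by the classes $c_1(\chi)$ of the characters $\chi$ of $S$ which are nontrivial on $E$. Let $\mathfrak p_E$ be the ideal generated by $p$ and the $c_1(\chi)$ with $\chi|_E=1$. The quotient $A/\mathfrak p_E$ is a polynomial subring of $H^*(BE;\mathbb F_p)$ in $\operatorname{rk}E$ variables, over which $H^*(BE;\mathbb F_p)$ is free. In particular $\mathfrak p_E$ is prime and disjoint from $\Sigma_E$.

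If $w\notin W^E$, some character is trivial on the stabilizer of $w$ and nontrivial on $E$. The localization theorem [tD, III.3] thus gives $\Sigma_E^{-1}H^*_S(W)\cong\Sigma_E^{-1}H^*_S(W^E)$. Taking $p$-primary torsion commutes with localization, so

$$\Sigma_E^{-1}D\cong\Sigma_E^{-1}D_E.\tag{2}$$

Suppose that $D_E\ne0$. Let $x$ generate a nonzero finite cyclic direct summand of some $H^i_S(W^E)$. Then $x\in D_E$, and its image in $H_S^i(W^E;\mathbb F_p)$ is nonzero. By Lemma 2.1 with $C=E$, no homogeneous element of $A\setminus\mathfrak p_E$ kills this image. The annihilator of $x$ is homogeneous, so it is contained in $\mathfrak p_E$. By (2), $\mathfrak p_E\in\operatorname{Supp}D$. Hence $D\neq0$ and $\dim\operatorname{Supp}D\ge\operatorname{rk}E$.

Conversely, let $\mathfrak q\in\operatorname{Supp}D$, so that $p\in\mathfrak q$. The characters $\chi$ with $c_1(\chi)\in\mathfrak q$ form a subgroup containing $pX^*(S)$. Let $E\subset S$ be their common kernel. Then $\mathfrak q$ contains $\mathfrak p_E$ and is disjoint from $\Sigma_E$. So $\dim A/\mathfrak q\le\operatorname{rk}E$, and $D_E\ne0$ by (2). ∎

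## 3. The fibres of the commutator map.

Commutators of lifts to $Z(K)^0\times\widetilde K$ define a map

$$\mu:K^{2g}\to\widetilde K,\qquad(a_1,b_1,\dots,a_g,b_g)\mapsto\prod_{i=1}^g[\tilde a_i,\tilde b_i],$$

which is equivariant for conjugation by $K$. For $\zeta\in Z(\widetilde K)$ we put $R(K,\zeta)=\mu^{-1}(\zeta)$. This is a compact real algebraic $K$-set on which $Z(K)$ acts trivially. We shall use the fact that $\mu$ is a submersion at $x$ if and only if the stabilizer of $x$ in $K'$ is finite [Go, §3.7].

**Lemma 3.1.** *Let $H\subset K$ be a closed connected subgroup, and $\pi:\widetilde H\to\widetilde K$ the induced homomorphism. Then $\pi^{-1}(\zeta)$ is a finite subset of $Z(\widetilde H)$, and*

$$R(K,\zeta)\cap H^{2g}=\coprod_{\eta\in\pi^{-1}(\zeta)}R(H,\eta).$$

*If $H$ and $K$ have the same semisimple rank, then $\pi^{-1}(\zeta)$ is nonempty.*

*Proof.* The kernel of $\pi$ is finite, so $\pi^{-1}(\zeta)$ is a finite set stable under conjugation. It is central because $\widetilde H$ is connected. On $H^{2g}$, the map $\mu$ is the composite of $\pi$ with the corresponding map for $H$, which gives the decomposition. If the semisimple ranks agree, the image of $\pi$ contains a maximal torus of $\widetilde K$, and hence $\zeta$. ∎

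**Proposition 3.2.** *Let $V\ne0$ be a complex representation of $K/Z(K)^0$. Then its Euler class $e(V)$ kills a nonzero element of $H_K^*(R(K,\zeta);\mathbb Q)$.*

*Proof.* Write $R=R(K,\zeta)$. A compact connected semisimple Lie group has a dense subgroup on two generators, and each of its elements is a commutator. These are the theorems of Auerbach and Gotô [HM, Chapter 6]. Since $g\geq2$, we can therefore choose $x\in R$ whose entries $a_1,b_1$ generate a dense subgroup of $K'$. Its orbit is $O\cong K/Z(K)$, and $\mu$ is a submersion near $O$.

Fix an invariant norm on the Lie algebra of $\widetilde K$, and put

$$B_\varepsilon=\{\zeta\exp\xi:\ |\xi|<\varepsilon\},\qquad U_\varepsilon=\mu^{-1}(B_\varepsilon).$$

An invariant metric on $K^{2g}$ gives an invariant connection for $\mu$ near $O$. For small $\varepsilon$, parallel transport of $O$ along the radii of $B_\varepsilon$ gives an equivariant embedding

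$$j:O\times B_\varepsilon\to U_\varepsilon$$

over $B_\varepsilon$. It is proper because $O$ is compact. Both manifolds are orientable and $K$ is connected, so there is a Gysin class $z_\varepsilon=j_*1\in H_K^*(U_\varepsilon;\mathbb Q)$. These classes are compatible as $\varepsilon$ decreases. Let $z$ be their common restriction to $R$.

We have $H_K^*(O\times B_\varepsilon;\mathbb Q)=H^*(BZ(K)^0;\mathbb Q)$, and $e(V)$ vanishes in this ring. The projection formula gives $e(V)z_\varepsilon=0$, and so $e(V)z=0$.

It remains to show that $z\ne0$. The $U_\varepsilon$ form a fundamental system of neighbourhoods of $R$, so $H^*_K(R;\mathbb Q)=\varinjlim H_K^*(U_\varepsilon;\mathbb Q)$. It is thus enough to prove that every $z_\varepsilon$ is nonzero.

By Sard's theorem, $B_\varepsilon$ contains a regular value $y$ of $\mu$. Let $\widetilde T\subset\widetilde K$ be a maximal torus containing $y$. The fibre $R_y=\mu^{-1}(y)$ is a closed oriented manifold on which $\widetilde T$ acts with finite stabilizers. Hence $Q=R_y/\widetilde T$ is a compact oriented orbifold, and $H^*_{\widetilde T}(R_y;\mathbb Q)=H^*(Q;\mathbb Q)$.

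The fibre $R_y$ meets the image of $j$ transversally in $j(O\times\{y\})$. So $z_\varepsilon$ restricts to the class of the submanifold $O/\widetilde T\subset Q$, which is the flag manifold of $K$. Let $b\in H^*(B\widetilde T;\mathbb Q)$ be the product of the positive roots. On the flag manifold it is, up to sign, the Euler class of the tangent bundle. Therefore

$$\int_Qz_\varepsilon\, b=\pm\int_{O/\widetilde T}b\ne0.\qquad\blacksquare$$

**Proposition 3.3.** *Suppose that* (P2) *fails, or that* (P3) *holds and* (P1) *fails. Then $H_K^*(R(K,\zeta);\mathbb Z)$ has $p$-torsion for every $\zeta\in Z(\widetilde K)$.*

*Proof.* Write $R=R(K,\zeta)$. Suppose first that (P2) fails, and take $s$ as in Lemma 1.2 (i). Choose an irreducible representation $V$ of $K/Z(K)^0$ on which $s$ acts nontrivially. Since $s$ is central, it acts by a primitive $p$-th root of unity. By Lemma 2.1 with $C=\langle s\rangle$, multiplication by $e(V)$ is injective on $H_K^*(R;\mathbb F_p)$.

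If there were no $p$-torsion, each $H^i_K(R;\mathbb Z_{(p)})$ would be free of finite rank, with reduction $H^i_K(R;\mathbb F_p)$. Multiplication by $e(V)$ would then be injective over $\mathbb Z_{(p)}$, and hence over $\mathbb Q$. This contradicts Proposition 3.2.

In the remaining case (P2) and (P3) hold and (P1) fails. Take $s$ and $H$ as in Lemma 1.2 (ii). By Lemma 3.1, the fixed set $R^s=R\cap H^{2g}$ is a nonempty finite disjoint union of spaces $R(H,\eta)$. The first case, applied to $H$, shows that $\langle s\rangle\in\mathcal E(K,R)$. We conclude by Theorem 2.2. ∎

## 4. Application to $G$-bundles.

Let $\mathcal M(G,d)$ be the stack of all $G$-bundles of degree $d$ on $X$. As in [AB], its homotopy type is the Borel construction of the gauge group acting on the holomorphic structures on a fixed smooth bundle. The same applies to its Harder–Narasimhan strata. We use three known facts.

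**(A)** The stack $\mathcal M(G,d)$ has the homotopy type of the component $\operatorname{Map}_d(X,BK)$ of the mapping space [AB, §2]. If the $d_i$ are the degrees of the Weyl group of $K'$, its rational Poincaré series is ([LR, Theorem 3.3], [HL, §2])

$$F_G(t)=\Bigl(\frac{(1+t)^{2g}}{1-t^2}\Bigr)^{\dim Z(G)}\prod_i\frac{(1+t^{2d_i-1})^{2g}}{(1-t^{2d_i-2})(1-t^{2d_i})}.$$

**(B)** The Harder–Narasimhan strata are indexed by the pairs $(P,\delta)$, where $\delta\in\pi_1(M_P)$ maps to $d$ and its slope is positive on $\Delta_P$ [AB, §§7, 10]. The stratum $(P,\delta)$ has the homotopy type of $\mathcal M^{ss}(M_P,\delta)$. Its normal space at an $M_P$-bundle $\mathcal T$ is $H^1(X,\mathcal T\times^{M_P}\mathfrak g/\mathfrak p)$, of complex dimension

$$c(P,\delta)=(g-1)\dim N_P+\langle2\rho_P,\delta\rangle.$$

Only finitely many strata have a given codimension. The strata can be added one at a time through open substacks, which gives Thom–Gysin sequences with any coefficients.

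**(C)** The stack $\mathcal M^{ss}(G,d)$ has the homotopy type of $R(K,\zeta)_K$, for a central element $\zeta$ determined by $d$, with $\zeta=1$ when $d=0$. Indeed, the Yang–Mills flow retracts the semistable structures equivariantly onto the central Yang–Mills connections ([Da], [Rå]). The quotient of the latter by the based gauge group is $R(K,\zeta)$ ([AB, §6], [HL]).

The fundamental weight $\varpi_\alpha$ induces a homomorphism $\pi_1(G)\to\mathbb Q/\mathbb Z$. Write $\langle x\rangle$ for the representative of $x\in\mathbb Q/\mathbb Z$ in $(0,1]$. The formula of Laumon and Rapoport, in the form given in [HL], says that $P_t(\mathcal M^{ss}(G,d);\mathbb Q)$ equals

$$L_{G,d}(t)=\sum_P(-1)^{|\Delta_P|}F_{M_P}(t)\,t^{2(g-1)\dim N_P}\prod_{\alpha\in\Delta_P}\frac{t^{4\langle\rho_P,\alpha^\vee\rangle\langle\varpi_\alpha(d)\rangle}}{1-t^{4\langle\rho_P,\alpha^\vee\rangle}},$$

where $P$ runs over the standard parabolic subgroups.

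**Lemma 4.1.** *We have $H_1(\mathcal M(G,d);\mathbb Z)\cong\pi_1(K)^{2g}$. If $p$ is not a torsion prime of $G$, then $P_t(\mathcal M(G,d);\mathbb F_p)=F_G(t)$, so that $H^*(\mathcal M(G,d);\mathbb Z)$ has no $p$-torsion.*

*Proof.* Restriction to the $1$-skeleton of $X$ is a fibration

$$\Omega\widetilde K\to\operatorname{Map}_d(X,BK)\to(K^{2g})_K.$$

Its fibre is simply connected. Its base fibres over the simply connected space $BK$, with a section and with fibre $K^{2g}$. Hence the fundamental group of the total space is $\pi_1(K)^{2g}$.

The space $\operatorname{Map}_d(X,BK)$ also fibres over $BK$, with fibre the space of based maps of degree $d$. The latter is equivalent to the pullback by $\mu$ of the path fibration of $\widetilde K$. Both Serre spectral sequences have constant coefficients, since $BK$ and $\widetilde K$ are simply connected. So, coefficient by coefficient,

$$F_G(t)\le P_t(\mathcal M(G,d);\mathbb F_p)\le P_t(BK;\mathbb F_p)\,P_t(K;\mathbb F_p)^{2g}\,P_t(\Omega\widetilde K;\mathbb F_p).$$

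The homology of $\Omega\widetilde K$ is torsion-free [Bt]. If $p$ is not a torsion prime, the three series on the right therefore agree with their rational counterparts, and the right-hand side is $F_G(t)$. ∎

**Proposition 4.2.** *If* (P1) *and* (P2) *hold, the Harder–Narasimhan stratification is perfect over $\mathbb F_p$. Thus*

$$P_t(\mathcal M(G,d);\mathbb F_p)=\sum_{(P,\delta)}t^{2c(P,\delta)}\,P_t(\mathcal M^{ss}(M_P,\delta);\mathbb F_p).\tag{3}$$

*Proof.* The torus $A_P$ is central in the gauge group of an $M_P$-bundle and fixes every holomorphic structure on it. By (B), its weights on the normal space of the stratum are restrictions of negatives of roots of $N_P$. By Lemma 1.1 their product is nonzero in the polynomial ring $H^*(BA_P;\mathbb F_p)$. By Lemma 2.1, multiplication by the Euler class of the normal bundle is injective on the cohomology of the stratum. This multiplication factors through the Gysin map. So each Gysin map is injective, and each Thom–Gysin sequence breaks into short exact sequences. ∎

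**Theorem 4.3.** *Let $G$ be a connected complex reductive group, let $d\in\pi_1(G)$, and let $g\ge2$. For a prime $p$ the following are equivalent:*

(a) *$P_t(\mathcal M^{ss}(G,d);\mathbb F_p)=L_{G,d}(t)$;*

(b) *$H^*(\mathcal M^{ss}(G,d);\mathbb Z)$ has no $p$-torsion;*

(c) *$p$ is pretty good for $G$.*

*Proof.* The equivalence of (a) and (b) follows from (C) and (1).

Assume (c). We prove (a) by induction on $|\Delta|$. The identity (3) holds over $\mathbb F_p$, and by the same proof over $\mathbb Q$. The two left-hand sides agree by Lemma 4.1. The terms with $P\ne G$ agree by Lemma 1.1 and the induction hypothesis. Hence the terms with $P=G$ agree, which is (a).

Assume that (c) fails. If (P3) holds, then (b) fails by (C) and Proposition 3.3. If (P3) fails, then $\pi_1(K)$ has $p$-torsion, and by Lemma 4.1 so does $H^2(\mathcal M(G,d);\mathbb Z)$. Every unstable stratum has complex codimension at least $g\ge2$. So restriction to $\mathcal M^{ss}(G,d)$ is an isomorphism on $H^2$, and (b) fails again. ∎

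**Corollary 4.4.** *Suppose that $p$ is not a torsion prime of $G$. Then the Harder–Narasimhan stratification of $\mathcal M(G,d)$ is perfect over $\mathbb F_p$ if and only if $p$ is pretty good.*

*Proof.* One direction is Proposition 4.2. If the stratification is perfect, every mod $p$ class on $\mathcal M^{ss}(G,d)$ extends to $\mathcal M(G,d)$. By Lemma 4.1 it is then the reduction of an integral class. So there is no $p$-torsion, and Theorem 4.3 applies. ∎

We now measure the failure of the formula. If $p$ is not pretty good, let $r(G,p)$ be the largest rank of an elementary abelian $p$-subgroup of $K$ which is not of Levi type. By Lemma 1.2 (iii), $r(G,p)\ge1$.

**Theorem 4.5.** *If $p$ is not pretty good for $G$, then*

$$P_t(\mathcal M^{ss}(G,0);\mathbb F_p)-L_{G,0}(t)$$

*is a rational function with a pole of order exactly $r(G,p)$ at $t=1$. In particular there is $p$-torsion in infinitely many degrees.*

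*Proof.* Put $R=R(K,1)$. By (C), (1) and Theorem 2.2, we must show that $r(G,p)$ is the largest rank in $\mathcal E(K,R)$. Let $E\subset K$ be an elementary abelian $p$-subgroup, and put $H=Z_K(E)$. Then $R^E=R\cap H^{2g}$.

Suppose that $E$ is not of Levi type. We claim that $E\in\mathcal E(K,R)$. If $H$ is connected, it does not satisfy (P2), because $E\subset Z(H)$ and $E\not\subset Z(H)^0$. By Lemma 3.1, $R(H,1)$ is open and closed in $R^E$, and Proposition 3.3 proves the claim. If $H$ is disconnected, then $\pi_0(H)$ is a nontrivial $p$-group [JMO, Proposition A.4], so $H^2(BH;\mathbb Z)$ has $p$-torsion. The point $(1,\dots,1)\in R^E$ is fixed by $H$. Hence $H^*(BH;\mathbb Z)$ is a direct summand of $H_H^*(R^E;\mathbb Z)$, and the claim follows again.

Suppose next that $E\in\mathcal E(K,R)$ is of Levi type. Then $H$ is the centralizer of a torus, so $\widetilde H\to\widetilde K$ is injective and $R^E=R(H,1)$. By (C) and Theorem 4.3, $p$ is not pretty good for $H$. Lemma 1.2 (iii) provides $s\in H$ of order $p$ outside the connected centre of $Z_H(s)$. The elementary abelian group $\langle E,s\rangle$ has centralizer $Z_H(s)$ in $K$, so it is not of Levi type. Hence $\operatorname{rk}E\le r(G,p)$. ∎

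**Remark 4.6.** For $K=SU(n)$, the centralizers of elementary abelian subgroups have the form $S(U(n_1)\times\dots\times U(n_k))$. The centre of this group has dimension $k-1$ and $\gcd(n_1,\dots,n_k)$ components. It follows that $r(SL_n,p)=n/p$ when $p\mid n$. The diagonal subgroup $\{\pm1\}^n$ of the compact symplectic group shows that $r(Sp_{2n},2)=n$. If the $p$-rank of $K$ exceeds its rank, then $r(G,p)$ is the $p$-rank, since a subgroup of Levi type lies in a torus.

## 5. The case of $PGL_2$.

Here $K=SO(3)$, $\widetilde K=S^3$, and the only excluded prime is $2$. The degrees $d=0,1$ correspond to $\zeta=1,-1$. We use convolution of sheaves on $S^3$, which is a form of Newstead's induction on the genus [Ne]. A related formalism was applied to $SO(3)$ by Vogel [Vo].

**Theorem 5.1.** *We have*

$$P_t(\mathcal M^{ss}(PGL_2,0);\mathbb F_2)=\frac{(1+t)^{2g}\bigl((1+t^2)^{2g}+t^{2g+3}\bigr)}{(1-t^2)(1-t^6)},$$

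$$P_t(\mathcal M^{ss}(PGL_2,1);\mathbb F_2)=\frac{(1+t)^{2g}\bigl((1+t^2)^{2g}-t^{2g}\bigr)}{(1-t^2)(1-t^6)}.$$

*In both cases the cohomology is a free module over $H^*(BSO(3);\mathbb F_2)=\mathbb F_2[w_2,w_3]$, and is generated as an algebra over this ring by $2g$ classes of degree one.*

*Proof.* All coefficients are in $\mathbb F_2$. Write $\mu_g$ for the map $\mu$ in genus $g\ge1$, and put $\mathcal C_g=R\mu_{g*}\mathbb F_2$. For a graded vector space $B$, let $\underline B$ be the constant complex on $S^3$, and $B_{\{1\}}$ the skyscraper complex at $1$.

A point of $K^{2g}$ with infinite stabilizer has all its entries in one circle subgroup, and so maps to $1$. Hence $\mu_g$ is a fibre bundle over $S^3\setminus\{1\}$.

The fibre $\mu_1^{-1}(-1)$ consists of the pairs of anticommuting unit quaternions, each taken up to sign. These are the pairs of orthogonal lines in $\mathbb R^3$, so the fibre is the real flag manifold. Its cohomology $B$ has Poincaré polynomial $(1+t)(1+t+t^2)$ and is generated by the classes $w_1$ of the two lines. These are the restrictions of the classes of the double cover $S^3\to K$ on the two factors of $K^2$. Thus $H^*(K^2)\to B$ is surjective.

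A graded linear section of this map defines a morphism $\underline B\to\mathcal C_1$ which is an isomorphism over $S^3\setminus\{1\}$. Since $K^2$ and $S^3$ are closed manifolds, Verdier duality gives a morphism $\mathcal C_1\to\underline{B^\vee}[-3]$ with the same property. The composite is a morphism between complexes with constant cohomology sheaves, and it is an isomorphism at one point. It is therefore an isomorphism everywhere. Hence

$$\mathcal C_1\cong\underline B\oplus D_{\{1\}}$$

for some graded vector space $D$. Taking global cohomology, we find

$$P_t(D)=(1+t)^2(1+t^2)^2-(1+t^3)(1+t)(1+t+t^2)=t^2(1+t)^2.$$

By the Künneth formula, $\mathcal C_g$ is the $g$-th convolution power of $\mathcal C_1$ on the group $S^3$. The skyscraper sheaf at $1$ is the unit for convolution. The convolution of any complex with a constant complex, in either order, is constant. Consequently

$$\mathcal C_g\cong\underline{B_g}\oplus(D^{\otimes g})_{\{1\}}\tag{4}$$

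for some graded vector space $B_g$. Global cohomology now gives

$$(1+t^3)\,P_t(B_g)=(1+t)^{2g}\bigl((1+t^2)^{2g}-t^{2g}\bigr).$$

The stalks of (4) at $-1$ and at $1$ are

$$H^*(R(K,-1))\cong B_g,\qquad H^*(R(K,1))\cong B_g\oplus D^{\otimes g}.$$

The decomposition (4) also shows that $H^*(K^{2g})$ surjects onto both. The ring $H^*(K^{2g})$ is generated by the classes of the $2g$ double covers. These covers are equivariant for conjugation by $K$, so their classes extend to equivariant cohomology. By Leray–Hirsch, $H^*_K(R(K,\pm1))$ is free over $\mathbb F_2[w_2,w_3]$ and is generated over it, as an algebra, by these classes. Its Poincaré series is

$$\frac{P_t(R(K,\pm1))}{(1-t^2)(1-t^3)},$$

and the two formulas follow from (C). ∎
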